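\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\T{{\mathbb T}}
\def\bQ{{\bar\Q}}
\def\CE{{\mathcal E}}
\def\CF{{\mathcal F}}
\def\CO{{\mathcal O}}
\def\ga{{\mathfrak a}}
\def\gb{{\mathfrak b}}
\def\gd{{\mathfrak d}}
\def\gm{{\mathfrak m}}
\def\gn{{\mathfrak n}}
\def\gp{{\mathfrak p}}
\def\gq{{\mathfrak q}}
\def\GL{{\rm GL}}
\def\Gal{{\rm Gal}}
\def\Sel{{\rm Sel}}
\def\Pic{{\rm Pic}}
\def\Hom{{\rm Hom}}
\def\Frob{{\rm Frob}}
\def\rk{{\rm rk}}
\def\an{{\rm an}}
\def\ord{{\rm ord}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\qed{\hfill$\Box$\vspace{2ex}}
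\newenvironment{proof}{\noindent{\bf Proof:}}{\qed}

\title{A simple proof that a positive proportion of\\ elliptic curves over $\Q$ have rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bhargava and Skinner that the
elliptic curves over $\Q$ of algebraic and analytic rank one have positive
lower density with respect to naive height. The proof works at the prime $2$,
and appeals neither to Iwasawa theory nor to any $p$-converse or $p$-parity
theorem. A Heegner point is shown to have infinite order by means of the
fixed points of the Fricke involution.
\end{abstract}

\tableofcontents

\section{Introduction}

Write each elliptic curve $E$ over $\Q$ as $E_{A,B}:y^2=x^3+Ax+B$, with
integers $A$ and $B$ such that no prime $q$ satisfies both $q^4\mid A$ and
$q^6\mid B$, and order the curves by their {\it height}
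$$H(E)=\max\{4|A|^3,27B^2\}.$$
Let $\rk(E)$ be the rank of $E(\Q)$, and let $\rk_\an(E)$ be the order of
vanishing of $L(E,s)$ at $s=1$. One expects both to equal $1$ for half of all
curves. This article gives a new and simpler proof of the following result of
Bhargava and Skinner~\cite{BSk}.

\begin{theorem}\label{main}
The elliptic curves over $\Q$ of algebraic and analytic rank $1$ have positive
lower density:
$$
\liminf_{X\to\infty}\,
\frac{\#\{E:\rk(E)=\rk_\an(E)=1\mbox{ \rm and }H(E)<X\}}{\#\{E:H(E)<X\}}>0.
$$
\end{theorem}

\begin{corollary}
The averages of $\rk(E)$ and of $\rk_\an(E)$ over the curves of height less
than $X$ are bounded away from zero as $X\to\infty$.
\end{corollary}

The earlier proofs have two parts. A theorem of Bhargava and Shankar, together
with the parity theorem of Dokchitser and Dokchitser~\cite{DD}, supplies many
curves of $p$-Selmer rank one. A {\it $p$-converse theorem} then shows that
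these curves have analytic rank one, and it is here that the difficulty lies.

In \cite{BSk} one takes $p=5$ and uses Skinner's converse~\cite{Sk}, which
rests on a $p$-adic Gross--Zagier formula and on Wan's Eisenstein congruences
for ${\rm GU}(3,1)$. Bhargava, Skinner, and Zhang~\cite{BSZ} obtain a more
direct count from the converse of W.~Zhang~\cite{Zh}, which rests on the main
conjecture proved by Skinner and Urban~\cite{SU} using ${\rm GU}(2,2)$.
Recently OpenAI has announced a converse for every curve and every
prime~\cite{OA1,OA2}. For odd $p$ it again goes through congruences on a
unitary group; see the account of Burungale and Tian~\cite{BT}. For $p=2$ it
is described in \cite{BT2} as growing out of Tian's work~\cite{Tian} on
congruent numbers.

We use none of these converse theorems. Instead we prove directly, on the
modular curve $X_0(N)$, the small part of the $2$-converse that
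Theorem~\ref{main} requires. Besides standard facts about modular curves and
complex multiplication, the inputs are modularity~\cite{Wi,TW}, the theorems
of Gross--Zagier and Kolyvagin, and a multiplicity one theorem for $J_0(N)$.
The counting is also lighter: we need only the average size of the $2$-Selmer
group, and nothing about Selmer parity, the distribution of root numbers, or
the equidistribution of Selmer elements.

The next section states these inputs, outlines the argument, and records the
origins of its ideas.

\section{Method of proof}\label{method}

Call an elliptic curve $E/\Q$ {\it admissible} if $E(\Q)[2]=0$ and its minimal
discriminant is negative, even, and squarefree. As in \cite{BSk}, there are
two criteria, one for $E$ and one for a fixed quadratic twist. We write $E^d$
for the twist of $E$ by $\Q(\sqrt d)$.

\begin{theorem}\label{crit1}
Let $E$ be an admissible curve such that
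\begin{itemize}
\item[\rm (a)] $\#\Sel_2(E)\leq 2$;
\item[\rm (b)] the root number of $E$ is $-1$.
\end{itemize}
Then $\rk(E)=\rk_\an(E)=1$.
\end{theorem}

\begin{theorem}\label{crit2}
Let $E$ be an admissible curve such that
\begin{itemize}
\item[\rm (a)] $\#\Sel_2(E)\leq 2$;
\item[\rm (b)] the root number of $E$ is $+1$;
\item[\rm (c)] $E$ has good reduction at $7$ and $\#E(\F_7)\equiv2\pmod4$.
\end{itemize}
Then $\rk(E^{-7})=\rk_\an(E^{-7})=1$.
\end{theorem}

These statements are far more special than the converse announced in
\cite{OA2}; their interest lies in their proofs.

To find curves satisfying (a), we use the count of binary quartic forms.
Consider a family of curves $E_{A,B}$ defined by prescribing the sign of
$\Delta(A,B)=-4A^3-27B^2$ and, for each prime $q$, a nonempty set of residue
classes for $(A,B)$ modulo a power of $q$, none of them $(0,0)$ modulo~$q$.
Such a family is {\it large} if, for all large $q$, every pair with
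$q^2\nmid\Delta(A,B)$ is allowed. The family $\CE$ of all curves is also
called large.

\begin{theorem}[Bhargava--Shankar {\cite[Thms.~3.1 and 3.17]{BS2}}]\label{thBS}
A large family $\CF$ contains $(c(\CF)+o(1))X^{5/6}$ curves of height less
than $X$, where $c(\CF)>0$. The average of $\#\Sel_2(E)$ over these curves
tends to $3$.
\end{theorem}

Since $3<4$, at least a third of the curves in a large family satisfy (a). In
Section~\ref{count} we choose the family so that one of the two criteria then
applies, whatever the root number may be.

Both criteria are proved with Heegner points. Let $E$ have conductor $N$, and
let $\pi:J_0(N)\to E$ be a surjection over $\Q$. Let $K$ be an imaginary
quadratic field in which the primes dividing $N$ split, let $\CO\subset K$ be
an order of conductor prime to $N$, and let $\gn$ be an ideal with
$\CO/\gn\cong\Z/N\Z$. For $\ga\in\Pic(\CO)$ put
\begin{equation}\label{heeg}
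x(\ga)=(\C/\ga\to\C/\ga\gn^{-1})\in X_0(N)(\bQ).
\end{equation}

\begin{theorem}[Gross--Zagier {\cite[Thm.~I.6.3]{GZ}}, Kolyvagin \cite{Ko}]\label{thGZ}
\mbox{}
\begin{itemize}
\item[\rm (i)] Suppose that $\CO$ is maximal and has odd discriminant
$d_1d_2$, where each $d_i$ is $1$ or a fundamental discriminant, and let
$\chi$ be the associated genus character. If
$$y_\chi=\sum_{\ga\in\Pic(\CO)}\chi(\ga)\,\pi[x(\ga)-\infty]$$
has infinite order, then $L(E^{d_1},s)L(E^{d_2},s)$ has a simple zero at $s=1$.
\item[\rm (ii)] An elliptic curve over $\Q$ of analytic rank $1$ has algebraic
rank $1$.
\end{itemize}
\end{theorem}

Our argument turns on a coincidence. For an admissible curve, the field
$F=\Q(\sqrt{-N})$ is the quadratic subfield of $\Q(E[2])$. It is also the
field of complex multiplication of the fixed points of the Fricke involution
$w$ of $X_0(N)$. We exploit this in three steps.
\begin{itemize}
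\item The Hecke algebra at $E[2]$ has an ideal $\gd$ modulo which its Galois
representation is dihedral. Apart from $2$, this ideal needs at most
$\dim\Sel_2(E)$ generators (\S\ref{dihedral}).
\item The same ideal is the annihilator of a Hecke module built from the fixed
points of $w$ (\S\ref{fixed}). When $\gd$ has two generators, this module can
be used to test for divisibility by $2$ on $E$ (\S\S\ref{gens}
and~\ref{test}).
\item Modulo a prime that ramifies in $K$, the points of a suitable Heegner
divisor are paired off by $w$, except for a single fixed point. The test then
shows that the Heegner point is not divisible by $2$ (\S\S\ref{red}
and~\ref{proofs}).
\end{itemize}

Several of the ideas have precedents. Proving indivisibility by $2$ by
comparing $w$ with complex conjugation goes back to Heegner and
Birch~\cite{Bi}, and genus characters are used for this purpose by
Tian~\cite{Tian}. Heegner points are tested by reduction at an inert prime in
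\cite{BD,Zh}. Calegari and Emerton~\cite{CE} study dihedral quotients of Hecke
algebras modulo $2$, and Dummigan~\cite{Du} relates $\Sel_2(E)$ to
deformations of $E[2]$. Our first step runs Dummigan's relation backwards, in
the manner of Ribet~\cite{Ri76}, using the familiar cocycle of a quadratic
refinement of the Weil pairing (cf.~\cite{PR}). The description of invariant
divisor classes in the second step is classical for Prym varieties~\cite{Mu}.
Closest in aim is the work of C.~Li~\cite{Li}, who considered cubics of
negative squarefree discriminant and proposed to prove the nontriviality of a
Heegner point through the congruence modulo $2$ with an Artin representation.

\section{The Hecke algebra at $E[2]$}

In this section and the next, $E$ is admissible with minimal discriminant
$-N$. It thus has conductor $N$, and reduction of type ${\rm I}_1$ at each
prime $q\mid N$.

\subsection{The Galois representation}

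Fix $\bQ\subset\C$. Let $G=\Gal(\bQ/\Q)$, let $c\in G$ be complex conjugation,
let $G_q$ be a decomposition group at $q$, and let $\eps$ be the $2$-adic
cyclotomic character. Put $F=\Q(\sqrt{-N})$ and $G_F=\Gal(\bQ/F)$. The group
$G$ acts on $E[2]$ through all of $\GL_2(\F_2)\cong S_3$, and the elements
acting as transpositions are those outside $G_F$. In particular $E[2]$ is
ramified at every $q\mid N$, and $E$ has no point of order $2$ over a
quadratic or quartic field.

Let $J=J_0(N)$. Let $\T\subset{\rm End}(J)$ be the commutative ring generated
by the Hecke operators $T_r$ for primes $r\nmid N$ and the Atkin--Lehner
involutions $w_q$ for $q\mid N$, and put $w=\prod w_q$. Let $\pi:J\to E$ be
the optimal quotient map followed by a cyclic isogeny. This isogeny has odd
degree, as $E(\Q)[2]=0$, so $\pi$ is surjective on $2$-adic Tate modules. We
have $\pi t=a(t)\pi$ for a homomorphism $a:\T\to\Z$, and the root number of
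$E$ is $-a(w)$.

Let $\gm=a^{-1}(2\Z)$, let $R$ be the completion of $\T$ at $\gm$, and let $M$
be the $\gm$-adic Tate module of~$J$. We also write $\gm$ for the maximal
ideal of $R$, and extend $a$ to $R\to\Z_2$. The multiplicity one theorem that
we need is the following.

\begin{theorem}[{\cite[\S2]{Bu}, \cite[Thm.~3.13]{CE}}]\label{multone}
Let $N$ be twice an odd number. Consider a maximal ideal of residue
characteristic $2$ in the full Hecke algebra of $J_0(N)$, whose residual
representation is absolutely irreducible, and is reducible and ramified on
$G_2$. Then the Tate module of $J_0(N)$ at this ideal is free of rank two over
the completed Hecke algebra.
\end{theorem}

\begin{lemma}\label{local}
The $R$-module $M$ is free of rank two, and $\pi$ identifies $M/\gm M$ with
$E[2]$. For each $q\mid N$ there is a basis of $M$ in which $G_q$ acts by
$$\begin{pmatrix}\eps\eta_q&*\\0&\eta_q\end{pmatrix},$$
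where $\eta_q$ is the unramified character sending Frobenius to $-w_q$.
\end{lemma}

\begin{proof}
The module $E[2]$ is ramified at the odd primes dividing $N$. It is not finite
at~$2$, because $\ord_2(N)$ is odd \cite[\S2.9, Prop.~5]{Se}. So it arises
from no level properly dividing $N$, and all eigenforms belonging to $\gm$ are
new. Hence $U_q=-w_q$ on $M$, the ring $R$ is a completion of the full Hecke
algebra, and Theorem~\ref{multone} gives freeness. The surjection
$M/\gm M\to E[2]$ is then an isomorphism.

The new part of $J$ has purely toric reduction at $q$, with Frobenius acting
on the character group as $-w_q$ (see \cite[\S3]{Ri90}). By $q$-adic
uniformization, $M\otimes\Q$ has a quotient, free of rank one over
$R\otimes\Q$, on which $G_q$ acts by $\eta_q$. Let $M'$ be the image of $M$ in
it. Then $M'/\gm M'$ is an unramified, hence proper, quotient of $E[2]$. So
$M'$ is cyclic as well as faithful, and is therefore free of rank one. Since
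the determinant of $M$ is $\eps$ and $\eta_q^2=1$, the lemma follows.
\end{proof}

Let $\rho:G\to{\rm Aut}_R(M)$ be the Galois action. It is unramified outside
$N$, with $\det\rho=\eps$ and $\tr\rho(\Frob_r)=T_r$. For a prime $r\nmid N$
put $P_r=r+1-T_r$. Then
$$P_r=\det(1-\rho(\Frob_r))\ \mbox{ in $R$},\qquad a(P_r)=\#E(\F_r).$$

\subsection{The dihedral ideal and the Selmer group}\label{dihedral}

Let $G'$ be the closed commutator subgroup of $G$, and define the ideal
$$\gd=\bigl(\tr\rho(g):g\in cG'\bigr)\subset R.$$
The elements of $cG'$ have determinant $-1$. They act on $E[2]$ as
transpositions, so $\gd\subset\gm$.

The group $\rho(G')$ is an extension of $A_3$ by a pro-$2$ group, so it
contains an element $\omega=\rho(g_0)$ of order $3$. This has no eigenvector
in $E[2]$, and its characteristic polynomial is $x^2+x+1$. Fix an
identification $\wedge^2M=R$ and consider the quadratic form
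$$Q(v)=\det(v,\omega v)\qquad(v\in M).$$
Let $H_F$ be the Hilbert class field of $F$. For $q\mid N$, let
$\sigma_q\in\Gal(H_F/F)$ be the Frobenius element of the prime $\gq$ of $F$
above $q$.

\begin{lemma}\label{dih}
We have $2\in\gd$. The group $G$ acts on $M/\gd M$ through $\Gal(H_F/\Q)$,
with $\sigma_q$ acting as $w_q$, and it preserves $Q$ modulo $\gd$.
\end{lemma}

\begin{proof}
We work modulo $\gd$. By Cayley--Hamilton, $\rho(ch)^2=1$ for all $h\in G'$.
So conjugation by $\rho(c)$ inverts every element of $\rho(G')$, and this
group is abelian. Its unique subgroup $\langle\omega\rangle$ of order $3$ is
therefore normal in $\rho(G)$. Reducing modulo $\gm$, we see that $G_F$
centralizes $\omega$. Thus $G_F$ acts through the commutative ring
$(R/\gd)[\omega]$.

Let $g\in G_F\cap G_q$, and let $\mu$ be the second coordinate in the basis of
Lemma~\ref{local}. Then $\mu\rho(g)=\eta_q(g)\mu$, and so also
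$\mu\omega\rho(g)=\eta_q(g)\mu\omega$. As $\mu$ and $\mu\omega$ form a basis
of the dual module, $\rho(g)$ is the scalar $\eta_q(g)$. Hence the action of
$G_F$ is abelian and everywhere unramified, and $\sigma_q$ acts as $-w_q$.

Since $N\equiv2\pmod4$, the extension $F(i)/F$ is ramified above $2$. So some
element $g$ of an inertia group of $F$ has $\eps(g)\equiv3\pmod4$. This
element acts trivially, whence $\eps(g)-1\in\gd$ and $2\in\gd$. Finally, every
$\rho(g)$ now has determinant $1$ and conjugates $\omega$ to $\omega$ or to
$\omega^2=\omega+1$, so it preserves $Q$.
\end{proof}

\begin{proposition}\label{selmer}
We have $\dim_{\F_2}\gd/(\gm\gd+2R)\leq\dim_{\F_2}\Sel_2(E)$.
\end{proposition}

\begin{proof}
Let $\lambda:\gd\to\F_2$ be a homomorphism vanishing on $\gm\gd+2R$, and put
$$s_g(v)=\lambda\bigl(Q(g^{-1}v)-Q(v)\bigr)\qquad(g\in G,\ v\in M).$$
Because $\tr\omega=-1$, we have
\begin{equation}\label{polar}
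Q(u+v)\equiv Q(u)+Q(v)+\det(u,v)\pmod{2R},
\end{equation}
and $\det(u,v)$ is $G$-invariant modulo $2R$. So $s_g$ is additive. It
vanishes on $\gm M$, and $s_{gh}(v)=s_g(v)+s_h(g^{-1}v)$. Thus $s$ is a
continuous cocycle with values in $\Hom(E[2],\F_2)$, which the Weil pairing
identifies with $E[2]$. We show that $\lambda\mapsto[s]$ is an injection into
$\Sel_2(E)$.

First we check the local conditions. We have $H^1(\R,E)=0$, as $E(\R)$ is
connected. At each prime $q$ the N\'eron model of $E$ has connected special
fiber, so a class in $H^1(\Q_q,E)$ that dies over an unramified extension is
zero \cite[Prop.~I.3.8]{Mi}. This deals with $q\nmid N$, where $s$ is
unramified. For $q\mid N$, let $v_1$ be the first basis vector in
Lemma~\ref{local}. Since $(\eps\eta_q)^2\equiv1\pmod{2R}$, we have
$s_g(v_1)=0$ for $g\in G_q$. So $s|_{G_q}$ takes values in the line spanned by
$v_1$ in $E[2]$. This is the only $G_q$-stable line, so it is the subgroup
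$\mu_2$ of the Tate parametrization. That parametrization is defined over the
unramified quadratic extension $k$ of $\Q_q$, and the map
$H^1(k,\mu_2)\to H^1(k,E)$ factors through $H^1(k,\bar k^\times)=0$. Hence
$[s]\in\Sel_2(E)$.

Now suppose that $s_g=gu-u$ for some $u\in E[2]$. As $\omega$ preserves $Q$,
we have $s_{g_0}=0$, so $u=0$ and $s=0$. Thus $G$ preserves $Q$ modulo the
ideal $\ker\lambda$. Let $g\in cG'$, put $t=\tr\rho(g)\in\gm$, and choose $v$
such that $v,gv$ is a basis of $M$. Applying $Q$ to $g^2v=t\,gv+v$ and using
\eqref{polar}, we find
$$t\,\bigl(tQ(gv)+\det(gv,v)\bigr)\in\ker\lambda.$$
The second factor is a unit, so $\lambda(t)=0$. These traces generate $\gd$,
and so $\lambda=0$.
\end{proof}

\subsection{The fixed points of the Fricke involution}\label{fixed}

Let $Z\subset X_0(N)(\bQ)$ be the set of fixed points of $w$. Since $N>4$ and
$\Z[\sqrt{-N}]$ is the maximal order $\CO_F$, these points are the pairs
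$(C,C[\sqrt{-N}])$, where $C$ has complex multiplication by $\CO_F$
\cite[p.~454]{Ogg}. By the theory of complex multiplication they are defined
over $H_F$, and $\Gal(H_F/F)$ permutes them simply transitively. The
involution $w_q$ replaces $C$ by $C/C[\gq]$, so it acts on $Z$ as $\sigma_q$.
The point $z_0$ with $C=\C/\CO_F$ is real, so its stabilizer in $\Gal(H_F/\Q)$
is $\{1,c\}$.

Consider the Tate cohomology group
$$\Phi=\hat H^0(\langle w\rangle,J(\bQ))=J(\bQ)^{w=1}/(w+1)J(\bQ).$$
It is a $\T[G]$-module killed by $2$ and by $w+1$. It is unchanged if $J(\bQ)$
is replaced by $J[2^\infty]$, the quotient of these groups being uniquely
$2$-divisible. In particular its $\gm$-primary part is
\begin{equation}\label{tate}
\Phi_\gm=\hat H^0(\langle w\rangle,M\otimes\Q_2/\Z_2)\cong
H^1(\langle w\rangle,M)=M^{w=-1}/(w-1)M.
\end{equation}

\begin{proposition}\label{psi}
\mbox{}
\begin{itemize}
\item[\rm (i)] The group $\Phi$ is generated by the classes $[z-z']$ with
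$z,z'\in Z$.
\item[\rm (ii)] There is a surjection $\psi:\Phi\to M/\gd M$ of
$\T[G]$-modules.
\item[\rm (iii)] The annihilator of $\Phi_\gm$ in $R$ is $\gd$. It contains
$w+1$, and it contains $P_\ell$ for every prime $\ell$ that is inert in $F$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Suppose that $wD-D=\dv f$. Then $f\cdot wf$ is constant, and we may scale
$f$ to make it $1$. By Hilbert's Theorem 90 we have $f=h/wh$, and $D+\dv h$ is
$w$-invariant. So every invariant class contains an invariant divisor. Such a
divisor has the form $\sum_{z\in Z}n_zz+(w+1)D_1$, and since $(w+1)z_0=2z_0$
we may take $D_1$ of degree zero. This proves (i). It follows that $G$ acts on
$\Phi$ through $\Gal(H_F/\Q)$, with $\sigma_q$ acting as $w_q$.

(ii) Choose $u\in M/\gd M$ whose image in $E[2]$ is not fixed by $c$. Then
$v=u+cu$ is fixed by $c$ and is nonzero modulo $\gm$. By Lemma~\ref{dih}, the
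rule $v_{gz_0}=gv$ defines a $G$-equivariant map $z\mapsto v_z$ from $Z$ to
$M/\gd M$. The sum $\sum_zv_z$ is fixed by $\omega$, so it is zero. For an
invariant divisor $D$ of degree zero, put
$$\psi(D)=\sum_{z\in Z}\ord_z(D)\,v_z.$$
If $D=\dv f$, then $wf=\pm f$, and the integers $\ord_z(D)$ are accordingly
all even or all odd. If $D=(w+1)D_1$, they are all even. In each case
$\psi(D)=0$, so $\psi$ is defined on $\Phi$.

The map $\psi$ is $G$-equivariant. It is then also $\T$-linear, because on
both sides $w_q$ acts as $\sigma_q$ and, by the Eichler--Shimura relation,
$T_r$ acts as $\Frob_r+r\Frob_r^{-1}$. Its image contains $\omega v-v$, which
is nonzero modulo $\gm$. Since $E[2]$ is irreducible, Nakayama's lemma shows
that $\psi$ is onto.

(iii) The map $\psi$ factors through $\Phi_\gm$, so the annihilator of
$\Phi_\gm$ lies in $\gd$. Conversely, let $g\notin G_F$. Then $g^2=1$ in the
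generalized dihedral group $\Gal(H_F/\Q)$, and $1+\eps(g)$ is even. The
identity $g^2-\tr\rho(g)\,g+\eps(g)=0$ on $\Phi_\gm$ thus shows that
$\tr\rho(g)$ kills $\Phi_\gm$. So the annihilator is $\gd$. It contains $w+1$
by the definition of $\Phi$, and taking $g=\Frob_\ell$ shows that it contains
$P_\ell$.
\end{proof}

\subsection{Generators for the dihedral ideal}\label{gens}

\begin{proposition}\label{two}
Suppose that $\#\Sel_2(E)\leq2$.
\begin{itemize}
\item[\rm (i)] If $E$ has root number $-1$, then $\gd=(w+1,P_\ell)$ for some
prime $\ell\equiv-1\pmod{4N}$.
\item[\rm (ii)] If $E$ has root number $+1$, then $\gd=2R$.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition~\ref{selmer}, the space $\gd/\gm\gd$ has dimension at most $2$.
The element $w+a(w)$ lies in $\gd$. It does not lie in $\gm\gd$, since $a$
sends it to $\pm2$ and sends $\gm\gd$ into $4\Z_2$. By Nakayama's lemma,
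$$\gd=(w+a(w),\,b),\qquad\mbox{where $b=\tr\rho(g)$ for some $g\in cG'$.}$$

(i) Here $a(w)=1$. By Chebotarev's theorem there is a prime $\ell\nmid N$ with
a Frobenius element acting as $g$ on $\mu_{4N}$ and on the finite module
$M/\gm\gd M$. Then $\ell\equiv-1\pmod{4N}$, and
$P_\ell\equiv\det(1-\rho(g))=-b\pmod{\gm\gd}$. So $P_\ell$ may replace $b$.

(ii) Here $\gd=(w-1,b)$. Put $M^+=(w+1)M$. By \eqref{tate} there is an exact
sequence
$$0\to\Phi_\gm\to M/(w-1)M\to M^+\to0.$$
The cokernel of $b$ on the middle term is the finite group $M/\gd M$. So $b$
has finite cokernel on the free $\Z_2$-module $M^+$, and is injective there.
As $b$ kills $\Phi_\gm$, the snake lemma gives an exact sequence
$$0\to\Phi_\gm\to M/\gd M\to M^+/bM^+\to0.$$
But $\#\Phi_\gm\geq\#(M/\gd M)$ by Proposition~\ref{psi}(ii). Hence
$M^+=bM^+$, and $M^+=0$. Thus $w=-1$ on $M$, and $\Phi_\gm\cong M/2M$ has
annihilator $2R$. Now apply Proposition~\ref{psi}(iii).
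\end{proof}

\section{Heegner points modulo a ramified prime}

\subsection{A test for indivisibility by $2$}\label{test}

Let $\ell\nmid N$ be a prime, necessarily odd, and fix a place of $\bQ$ above
it. A tilde denotes reduction at this place. Reduction is an isomorphism on
the $2$-power torsion of $J$, so it identifies $\Phi$ with
$\hat H^0(\langle w\rangle,J(\bar\F_\ell))$. We may therefore apply $\psi$ to
$w$-invariant points of $J(\bar\F_\ell)$. Let $\bar\psi$ be the reduction of
$\psi$ modulo $\gm$, with values in $E[2]$.

\begin{lemma}\label{key}
Suppose that $\gd=(w+1,P_\ell)$. If $y\in J(\F_\ell)$ is $w$-invariant and
$\bar\psi(y)\neq0$, then $\pi(y)\notin2E(\F_\ell)$.
\end{lemma}

\begin{proof}
Let $Y\cong M/(\Frob_\ell-1)M$ be the $\gm$-primary part of $J(\F_\ell)$. The
other primary parts are killed by $\psi$ and are sent by $\pi$ into
$2E(\F_\ell)$, so we may assume that $y\in Y$. The map $\pi$ induces an
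isomorphism
$$Y/\gm Y\cong E[2]/(\Frob_\ell-1)E[2]\cong E(\F_\ell)/2E(\F_\ell).$$
So we must show that $y\notin\gm Y$. Since $P_\ell$ kills $Y$, we have
$\gd Y=(w+1)Y$. As $R/\gd$ is a finite local ring, there is a $t\in R$ with
$t\notin\gd$ and $t\gm\subset\gd$. If $y\in\gm Y$, then $ty\in(w+1)Y$, and so
$t\psi(y)=0$. This is impossible, because $\psi(y)$ is part of a basis of the
free $R/\gd$-module $M/\gd M$.
\end{proof}

\subsection{Reduction of Heegner divisors}\label{red}

Fix a prime $r\nmid N$ whose Frobenius has order $3$ on $E[2]$, so that
$a(P_r)$ is odd. For any divisor $D$ on $X_0(N)$, the divisor $P_rD$ has
degree zero; let $\langle D\rangle\in J(\bQ)$ be its class. Since
$P_r\infty=0$, we have
\begin{equation}\label{cusp}
\pi\langle D\rangle=a(P_r)\,\pi[D-(\deg D)\infty].
\end{equation}
For $z\in Z$ the point $\langle z\rangle$ is $w$-invariant, and
\begin{equation}\label{nonzero}
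\bar\psi\langle z\rangle\neq0.
\end{equation}
Indeed, $G$ is transitive on $Z$, so otherwise all the
$\bar\psi\langle z\rangle$ would vanish. As
$\bar\psi[z-z']=\bar\psi\langle z\rangle-\bar\psi\langle z'\rangle$, this
would contradict Proposition~\ref{psi}(i) and (ii).

Now let $\ell\equiv3\pmod 4$, and let $p$ be either $1$ or a prime congruent
to $1$ modulo $4$. Put
$$K=\Q(\sqrt{-\ell p}),\qquad K_0=\Q(\sqrt{-\ell},\sqrt p),$$
so that $K_0$ is the genus field of $K$. Suppose that the primes dividing $N$
split in $K$, and let $\CO$, $\gn$, and $x(\ga)$ be as in \eqref{heeg}. Recall
from \cite{Gr} that the Artin symbol of $\gb$ sends $x(\ga)$ to
$x(\ga\gb^{-1})$, and that
\begin{equation}\label{wc}
wc\,x(\ga)=x(\ga^{-1}\gn).
\end{equation}
Let $\Gamma$ be the kernel of the Artin map $\Pic(\CO)\to\Gal(K_0/K)$. It has
index at most $2$.

\begin{lemma}\label{onepoint}
Suppose that $\Gamma$ has odd order and contains the class of $\gn$. Let $D$
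be the sum of the points $x(\ga)$ over a coset of $\Gamma$. Then the reduction
of $\langle D\rangle$ is $w$-invariant, and its image $e(D)\in E[2]$ under
$\bar\psi$ is nonzero.
\end{lemma}

\begin{proof}
Choose an element $\iota$ of the inertia group at our place above $\ell$ that
moves $\sqrt{-\ell}$. It fixes $\sqrt p$, so it agrees with $c$ on $K_0$. By
\eqref{wc} there is a class $\gb\in\Gamma$ such that
$w\iota\,x(\ga)=x(\ga^{-1}\gb)$ for all $\ga$. Inertia does not change
reductions, and so
$$w\,\tilde x(\ga)=\tilde x(\ga^{-1}\gb).$$
The involution $\ga\mapsto\ga^{-1}\gb$ preserves each coset of $\Gamma$. It
has exactly one fixed point there, because squaring maps the coset bijectively
onto $\Gamma$. Thus $\tilde D$ is the sum of one fixed point of $w$ and a
divisor $(w+1)\tilde D_1$.

Since $\ell$ is odd, the fixed scheme of $w$ on the smooth curve
$X_0(N)/\Z_\ell$ is smooth over $\Z_\ell$. So this fixed point is $\tilde z$
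for some $z\in Z$. Hence $\langle D\rangle$ has the same reduction as
$\langle z\rangle+(w+1)\langle D_1\rangle$, and the lemma follows from
\eqref{nonzero}.
\end{proof}

\subsection{Proofs of Theorems \ref{crit1} and \ref{crit2}}\label{proofs}

\noindent{\bf Proof of Theorem \ref{crit1}:}
Take $\ell$ from Proposition~\ref{two}(i), and take $p=1$ and $\CO=\CO_K$. As
$-\ell\equiv1\pmod{4N}$, the primes dividing $N$ split in
$K=\Q(\sqrt{-\ell})$. By genus theory, $\Gamma=\Pic(\CO_K)$ has odd order. Let
$D=\sum_\ga x(\ga)$. The point $\langle D\rangle$ is defined over $K$, in
which $\ell$ ramifies, so its reduction lies in $J(\F_\ell)$.
Lemmas~\ref{key} and~\ref{onepoint} give $\pi\langle D\rangle\notin2E(K)$.
Since $E(K)[2]=0$, this point has infinite order.

By \eqref{cusp} and Theorem~\ref{thGZ}(i), the product $L(E,s)L(E^{-\ell},s)$
has a simple zero at $s=1$. The root number forces $L(E,1)=0$. Hence
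$\rk_\an(E)=1$, and $\rk(E)=1$ by Theorem~\ref{thGZ}(ii).
\qed

\noindent{\bf Proof of Theorem \ref{crit2}:}
Take $\ell=7$. By (c), $\Frob_7$ is a transposition on $E[2]$, so $7$ is inert
in $F$; that is, $(\frac{-N}7)=-1$. By Propositions~\ref{psi}(iii)
and~\ref{two}(ii) we have $P_7\in\gd=2R$. As $a(P_7)\equiv2\pmod4$, the
element $P_7$ generates $\gd$. So Lemma~\ref{key} applies.

Choose a prime $p$ such that
$$p\equiv-7\!\!\pmod{4N},\qquad\Bigl(\frac p7\Bigr)=-1,\qquad
a(T_p)\mbox{ is odd}.$$
Such a prime exists by Chebotarev's theorem. Indeed, the last condition asks
that $\Frob_p$ have order $3$ on $E[2]$; the maximal abelian subfield of
$\Q(E[2])$ is $F$; and the first condition makes $p$ split in $F$, since the
character of $F$ is $-1$ at both $-1$ and $7$.

Then $p\equiv1\pmod8$ and $-7p\equiv49\pmod{4N}$, so the primes dividing $N$
split in $K=\Q(\sqrt{-7p})$. Take $\CO=\CO_K$. By genus theory the $2$-part of
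$\Pic(\CO_K)$ is cyclic, and an ideal of norm $n$ prime to $7$ has class in
$\Gamma$ exactly when $(\frac n7)=1$. Thus $\gn$ lies in $\Gamma$. The prime
$\gp$ above $p$ does not, and its square is principal; so $\Gamma$ has odd
order. Let $D$ and $D'$ be the sums of the $x(\ga)$ over $\Gamma$ and over
$\gp\Gamma$.

Consider also the order $\CO''$ of conductor $p$, with the ideal
$\gn\cap\CO''$. The kernel of $\Pic(\CO'')\to\Pic(\CO_K)$ has order $p$, so
the preimage $\Gamma''$ of $\Gamma$ also satisfies the hypotheses of
Lemma~\ref{onepoint}. Let $D''$ be the sum of the Heegner points of $\CO''$
over $\Gamma''$. The sublattices of index $p$ in an $\CO_K$-ideal $\ga$ are
$\gp\ga$ and $p$ others, which represent the classes of $\Pic(\CO'')$
above~$\ga$. This gives the usual Hecke relation (see \cite{Gr})
$$T_pD=D'+D''.$$
As $a(T_p)$ is odd, it follows that $e(D)=e(D')+e(D'')$, and hence
$$e(D)+e(D')=e(D'')\neq0.$$
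The divisor $D+D'$ is defined over $K$. By Lemma~\ref{key}, the point
$y=\pi\langle D+D'\rangle$ is not in $2E(K)$. Nor is it in $2E(K_0)$: since
$E(K_0)[2]=0$, a half of $y$ in $E(K_0)$ would be unique, and so defined
over~$K$. Therefore
$$\pi\langle D-D'\rangle=y-2\pi\langle D'\rangle$$
is a point of $E(K_0)$ outside $2E(K_0)$, and it has infinite order.

By \eqref{cusp} and Theorem~\ref{thGZ}(i), the product $L(E^{-7},s)L(E^p,s)$
has a simple zero at $s=1$. The root number of $E^{-7}$ is $(\frac{-N}7)$
times that of $E$, so it is $-1$. Hence $\rk_\an(E^{-7})=1$, and
$\rk(E^{-7})=1$ by Theorem~\ref{thGZ}(ii).
\qed

\section{Counting admissible curves: Proof of Theorem \ref{main}}\label{count}

Let $\CF$ be the large family of curves $E_{A,B}$ such that
\begin{itemize}
\item $\Delta(A,B)<0$, and $q^2\nmid\Delta(A,B)$ for every odd prime $q$;
\item $(A,B)\equiv(621,9774)\pmod{2^8}$;
\item $(A,B)\equiv(1,3)\pmod7$.
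\end{itemize}

\begin{lemma}\label{family}
Every curve in $\CF$ satisfies condition {\rm (c)} of Theorem~$\ref{crit2}$.
All but $O(X^{1/2})$ of those of height less than $X$ are admissible.
\end{lemma}

\begin{proof}
The curve $y^2=x^3+x+3$ over $\F_7$ is smooth and has $6$ points, which gives
(c). The substitution $(x,y)\mapsto(36x+3,\,108(2y+x+1))$ turns $E_{A,B}$ into
$$y^2+xy+y=x^3+a_4x+a_6,\qquad
a_4=\frac{A-621}{6^4},\quad a_6=\frac{3(A-621)+(B-9774)}{6^6}.$$
Here $a_4,a_6\in4\Z_2$, and the discriminant is $-26$ when $a_4=a_6=0$. So the
minimal discriminant of $E_{A,B}$ is exactly divisible by $2$. By the first
condition it is negative and squarefree.

Finally, if $E_{A,B}(\Q)[2]\neq0$ and $H(E_{A,B})<X$, then $x^3+Ax+B$ has an
integer root of size $O(X^{1/6})$. This root and $A=O(X^{1/3})$ determine $B$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
Among the curves in $\CF$ of height less than $X$, let $\delta(X)$ be the
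proportion with $\#\Sel_2(E)\leq2$. The others have $\#\Sel_2(E)\geq4$, so
Theorem~\ref{thBS} gives
$$\delta(X)+4(1-\delta(X))\leq3+o(1),$$
that is, $\delta(X)\geq\frac13-o(1)$. By Lemma~\ref{family} and
Theorems~\ref{crit1} and~\ref{crit2}, there are thus at least
$(\frac13c(\CF)-o(1))X^{5/6}$ curves $E=E_{A,B}\in\CF$ of height less than $X$
for which either $E$ or $E^{-7}=E_{49A,-343B}$ has algebraic and analytic rank
$1$.

Twisting is injective and no such twist lies in $\CF$, so the curves of rank
$1$ obtained in this way are distinct. They have height less than $7^6X$.
Since there are $(7^5c(\CE)+o(1))X^{5/6}$ curves of height less than $7^6X$ in
all, the lower density in Theorem~\ref{main} is at least
$$\frac{c(\CF)}{3\cdot7^5\,c(\CE)}>0.$$
\qed

\begin{remark}{\em
The method is particular to the prime $2$, since $\Phi$ is killed by $2$. The
discriminant is taken negative and squarefree so that $\Q(\sqrt{-N})$ is the
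quadratic subfield of $\Q(E[2])$. It is taken even so that $\Z[\sqrt{-N}]$ is
maximal and the prime $2$ can be treated like the other primes dividing $N$.
Like the constant in \cite{BSk}, ours is very small; the density $20.68\%$ of
\cite{BSZ} is not recovered by this argument.}
\end{remark}

\end{document}
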